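\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gl}{\gamma_{\mathrm L}}
\newcommand{\gu}{\gamma_{\mathrm U}}

\begin{document}

\title{A Short Proof of the Lower Bound for Search\\ over Multiple Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the number of samples needed to locate one population
with distribution $P_1$ in an infinite collection whose members independently
follow $P_1$ with probability $\pi$ and $P_0$ otherwise. The main theorem of
Malloy, Tang and Nowak bounds this number from below. We give a short,
self-contained proof. The inequality $\log u\le u-1$ bounds the cost of each
population by a linear function of its chances of being returned, and the
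theorem follows by adding these bounds. No renewal equation or minimization
over error rates is needed. The proof gives slightly better constants and
dispenses with both of the original assumptions on the procedure. The lower
bound for non-adaptive procedures is an immediate by-product.
\end{abstract}

\section{Introduction}

Suppose that each of infinitely many populations is, independently,
\emph{atypical} with probability $\pi$ and \emph{typical} otherwise. Atypical
populations produce samples from $P_1$, and typical ones from $P_0$. A search
procedure draws samples one at a time and must eventually name an atypical
population. Malloy, Tang and Nowak \cite{MTN} showed that, for small $\pi$ and
a small error probability $\delta$, this takes on the order of
\[
\frac1\pi\max\left(1,\frac1{D(P_0\|P_1)}\right)
+\frac{\log\frac1{\pi\delta}}{D(P_1\|P_0)}
\]
samples or more. Their main theorem \cite[Theorem 1]{MTN} is an explicit,
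non-asymptotic bound of this form. They complement it by showing that a series
of sequential probability ratio tests (S-SPRT) has the same dependence on
$\pi$ and $\delta$.

The contribution of this paper is a simpler proof of that theorem. The
original proof treats the search as one binary test, repeated until it
accepts. The expected cost is then a ratio, which must be bounded over all
admissible pairs of error rates of the test. We never form this ratio. The
error probability of a search is \emph{linear} in the probabilities with which
the individual populations are returned. We bound the cost of each population
by a linear function of the same probabilities, with no constant term. These
bounds can be summed over all populations, however the procedure moves among
them.

The paper is arranged as follows. Section~\ref{sec:setup} fixes the model, and
Section~\ref{sec:lb} states the lower bound, whose entire proof is Appendix~A.
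Nothing else in the paper is needed for that proof. Section~\ref{sec:sprt}
recalls the matching upper bound, Section~\ref{sec:na} deduces the bound for
non-adaptive procedures, and Section~\ref{sec:ex} shows by an example that the
linear bounds lose nothing as $P_0$ and $P_1$ become close.

\subsection{Motivating Applications}

The applications described in \cite{MTN} include finding a vacant radio
channel and scanning stars for narrowband signals. In either one, an observer
might go back to a promising candidate, or change the test as time passes. The
analysis in \cite{MTN} excludes such behavior by assumption, and argues
separately that nothing is lost. The proof below covers these procedures
directly.

\subsection{Related Work}

The closest work is \cite{MTN}, which contains the only earlier proof of the
full statement that we know of. Remark~1 compares the two arguments. Aziz,
Jamieson and Aslam \cite{AJA} extend the same renewal method to general
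reservoirs of populations, with different constants, for procedures that never
go back. Jamieson, Haas and Recht \cite{JHR} quote the order-$1/\pi$ part of
the bound from \cite{MTN} and remark that it holds when revisits are allowed.

Optimal procedures have also been studied. Lai, Poor, Xin and Georgiadis
\cite{LPXG} prove that a CUSUM rule is optimal for a weighted sum of delay and
error. Chandrasekaran and Karp \cite{CK} find an optimal rule for coins, with
revisits allowed, through Markov games. Bayraktar and Kravitz \cite{BK} solve
the Brownian version of the problem.

Our ingredients are classical. Wald's identity and the likelihood ratio
identity come from sequential analysis \cite{Wald}. Changing the law of one
population at a time is standard for bandit lower bounds \cite{LR,MT,KCG}. Our
use of $\log u\le u-1$ is the variational bound
$D(P\|Q)\ge\E_P[\log W]+1-\E_Q[W]$ found in \cite{NWJ}. For a single
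population it gives a \emph{weaker} inequality than the binary relative
entropy bound used in \cite{MTN} and in \cite[Lemma 1]{KCG}. What we add is
the observation that the weaker inequality can be summed, and that the sum is
the theorem. Each of these ingredients is proved where it is used.

\section{Problem Setup}\label{sec:setup}

The labels $X_1,X_2,\dots\in\{0,1\}$ are independent, with
$\P(X_i=1)=\pi\in(0,1/2]$. Given the labels, the potential samples $Y_{i,j}$,
$i,j\ge1$, are independent, and $Y_{i,j}$ has law $P_{X_i}$. The laws
$P_0\ne P_1$ have densities $p_0,p_1$ with respect to a common measure. Put
\[
D_0=D(P_0\|P_1),\qquad D_1=D(P_1\|P_0),\qquad r=\frac{1-\pi}{\pi}\ge1,
\]
where $D$ is the Kullback--Leibler divergence and logarithms are natural. A
divergence may be infinite, in which case its reciprocal is $0$.

At each step, a \emph{procedure} either requests the next sample of some
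population or stops and returns an index $I$. Its choice may depend on all
samples seen so far and on an independent random seed. It stops with
probability one. This class contains the procedures of \cite{MTN}, which must
also visit the populations in order (Assumption~1 there) and test each with
the same error rates (Assumption~2 there).

Let $N_i$ count the samples taken from population $i$, and let
$M_x=\sum_iN_i\mathbf 1\{X_i=x\}$. The total number of samples is $N=M_0+M_1$,
and the error probability is $P_e=\P(X_I=0)$. Define
\[
a_i=\P(I=i\mid X_i=1),\qquad b_i=\P(I=i\mid X_i=0).
\]
Since exactly one index is returned,
\begin{equation}\label{eq:sum}
\pi\sum_i a_i=1-P_e,\qquad (1-\pi)\sum_i b_i=P_e .
\end{equation}

\section{Lower Bound for Any Procedure}\label{sec:lb}

We state the main theorem first, and then two corollaries of its proof.

\begin{thm}\label{thm:lb}
Let $\delta\in(0,1]$. If a procedure has $P_e\le\delta/(1+\delta)$, then
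\begin{equation}\label{eq:main}
\E[N]\ \ge\
\frac{1-\pi}{\pi}\,\frac{1-\delta}{1+\delta}\,\max\left(1,\frac1{D_0}\right)
+\frac{\log\frac1{2\pi\delta}}{1+\delta}
 \left(\frac1{D_1}-\frac{\delta}{D_0}\right)
-\frac1{(1+\delta)D_1}.
\end{equation}
\end{thm}

\begin{proof}
The proof is given in Appendix A.
\end{proof}

Theorem~1 of \cite{MTN} is \eqref{eq:main} for $\delta\le1/2$, with
$(1-\delta)^2$ in place of $1-\delta$ and with $-1/D_1$ as the last term.
Neither change increases the right side, so that theorem follows in full. Its
endpoint $\delta=0$, where the bound is read as a limit, follows too: if
$P_e=0$, then \eqref{eq:main} holds for every $\delta\in(0,1]$.

The proof has a free parameter $t\ge1$. The value $t=1/(2\pi\delta)$ produces
the form \eqref{eq:main}, while $t=r/\delta$ gives a sharper bound.

\begin{cor}\label{cor:sharp}
Under the hypotheses of Theorem~\ref{thm:lb}, with $h=\log(r/\delta)$,
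\begin{equation}\label{eq:sharp}
(1+\delta)\,\E[N]\ \ge\ \frac{h-1+e^{-h}}{D_1}
+\max\left(r-\delta,\ \frac{r-\delta-\delta h}{D_0}\right).
\end{equation}
\end{cor}

\begin{proof}
Put $t=r/\delta$ in \eqref{eq:M} of Appendix A and add the two bounds.
\end{proof}

The first term of \eqref{eq:sharp} accounts for samples of atypical
populations, and the second for samples of typical ones. The second dominates
when $\pi$ is small.

\begin{cor}[Rare population]\label{cor:rare}
Fix $P_0$, $P_1$ and $\delta\in(0,1/2]$. For a family of procedures with
$\limsup_{\pi\to0}P_e\le\delta/(1+\delta)$,
\[
\liminf_{\pi\to0}\ \pi\,\E[N]\ \ge\
\frac1{1+\delta}\max\left(1,\frac1{D_0}\right).
\]
\end{cor}

\begin{proof}
For small $\pi$, apply \eqref{eq:sharp} with a fixed $\delta'\in(\delta,1]$.
The first term is nonnegative, $\pi r\to1$, and $\pi h\to0$. Then let
$\delta'\downarrow\delta$.
\end{proof}

This removes a factor $(1-\delta)^2$ from \cite[Corollary 2]{MTN}.

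\medskip\noindent\textbf{Remark 1.}
The proof in \cite{MTN} has four stages. It uses the two assumptions to derive
renewal formulas for $\E[N]$ and $P_e$ in terms of the error rates
$(\alpha,\beta)$ of one test. It quotes Wald's lower bounds on the length of
that test. It eliminates $\alpha$ by differentiating and checking that the
admissible region lies where the bound is monotone. Finally, it eliminates
$\beta$ with two further logarithmic inequalities. In Appendix~A, one use of
$\log u\le u-1$ replaces the quoted bounds, and the identities \eqref{eq:sum}
replace the other three stages. The argument is also indifferent to the sign
of $1/D_1-\delta/D_0$. The last step of \cite{MTN}, which replaces
$\log(r/\delta)$ by $\log\frac1{2\pi\delta}$, needs this coefficient to be
nonnegative as written.

\section{S-SPRT Procedure}\label{sec:sprt}

We include the matching upper bound \cite[Theorem 2]{MTN} for completeness and
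for use in Section~\ref{sec:ex}. Its proof is Wald's standard analysis, as in
\cite{MTN}, and we claim no novelty for it.

Fix thresholds $0<\gl<1<\gu$. The S-SPRT examines the populations in order. It
samples the current one until the product of the ratios $p_1/p_0$ over its
samples leaves $(\gl,\gu)$. It returns that population after an upper exit and
moves to the next after a lower exit. With $L=\log(p_1/p_0)$, we assume, as in
\cite{MTN}, that the overshoot constants
\[
\rho_1=\sup_{u\ge0}\E_{P_1}[\,L-u\mid L\ge u\,],\qquad
\rho_0=\sup_{u\ge0}\E_{P_0}[\,-L-u\mid -L\ge u\,]
\]
are finite. The suprema range over conditioning events of positive
probability. Taking $u=0$ shows that $D_0$ and $D_1$ are then finite.

\begin{thm}\label{thm:ub}
Let $\delta\in(0,1/2]$, $\gl\in(0,1)$ and $\gu=r/\delta$. Then the S-SPRT has
$P_e\le\delta/(1+\delta)$ and
\[
\E[N]\le\frac{C_1}{\pi}+\frac{\log\frac1{\pi\delta}}{D_1}+C_2,
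\qquad\text{where}\quad
C_1=\frac{\rho_0+\log\gl^{-1}}{(1-\gl)D_0},\quad C_2=\frac{\rho_1}{D_1}.
\]
\end{thm}

\begin{proof}
The proof is given in Appendix B.
\end{proof}

\section{Limitations of Non-Adaptive Procedures}\label{sec:na}

A non-adaptive procedure visits the populations in order and takes a fixed
number of samples from each one that it reaches. The next result is
\cite[Theorem 4]{MTN}. It now needs no separate calculation.

\begin{thm}[Non-adaptive procedures]\label{thm:na}
Let $\delta\in(0,1]$. If a non-adaptive procedure has
$P_e\le\delta/(1+\delta)$, then
\[
\E[N]\ \ge\ \frac{\log\frac1{2\pi\delta}-1}{\pi(1+\delta)D_1}.
\]
\end{thm}

\begin{proof}
Whether population $i$ is reached is independent of $X_i$, and hence so is
$N_i$. Thus $\E[M_1]=\pi\,\E[N]$. Now apply the first bound in
\eqref{eq:final} of Appendix A.
\end{proof}

\section{Example}\label{sec:ex}

\noindent\textbf{Example 1.} \emph{Coins with a small bias.}
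We show that \eqref{eq:sharp} is asymptotically exact for every fixed
$\pi,\delta\in(0,1/2]$. Let $h=\log(r/\delta)$, let $k$ be a positive integer,
and put $\gamma=e^{-h/k}$. Let heads have probability $1/(1+\gamma)$ under
$P_1$ and $\gamma/(1+\gamma)$ under $P_0$. Then $L=\pm h/k$ and $D_0=D_1=:D$.

Run the S-SPRT with $\gl=\gamma$ and $\gu=e^h$, and use the notation of
Appendix~B. Both thresholds are hit exactly, so \eqref{eq:ab} holds with
equality: $b=ae^{-h}$ and $1-a=\gamma(1-b)$. Consequently
\[
(1-\gamma)(1-b)=a-b=a(1-e^{-h}),\qquad q=\pi a(1+\delta).
\]
Wald's identity gives
\[
D\,\E_1[\tau]=ah-(1-a)\log\gamma^{-1},\qquad
D\,\E_0[\tau]=(1-b)\log\gamma^{-1}-bh.
\]
Substituting in \eqref{eq:renew}, with $c=(\log\gamma^{-1})/(1-\gamma)$, we
obtain $P_e=\delta/(1+\delta)$ and
\[
(1+\delta)\,D\,\E[N]=h-\gamma c\,(1-e^{-h})+c\,(r-\delta)-\delta h .
\]
As $k\to\infty$, both $\gamma$ and $c$ tend to $1$. The right side therefore
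tends to the positive number $(h-1+e^{-h})+(r-\delta-\delta h)$, and the ratio
of the two sides of \eqref{eq:sharp} tends to $1$.

Note that $r-\delta-\delta h=\delta(e^h-1-h)$. The functions $h-1+e^{-h}$ and
$e^h-1-h$ are familiar as the normalized run lengths of the continuous-time
CUSUM test \cite{Mou}.

\section{Conclusion}

The lower bound of Malloy, Tang and Nowak is a sum of linear inequalities, one
set for each population. Proving it this way removes the renewal structure and
the optimization over error rates, together with the assumptions that
supported them. The same inequalities give the non-adaptive bound, and they
are asymptotically exact for coins with a small bias.

\section*{Appendix A}

\emph{Proof of Theorem \ref{thm:lb}:}
We may assume $\E[N]<\infty$.

\smallskip
\emph{One population.}
Fix $i$, and write $\P_x,\E_x$ for probability and expectation given $X_i=x$.
Let $Z$ consist of the seed and all potential samples of the other
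populations. It is independent of $(X_i,Y_{i,1},Y_{i,2},\dots)$. The events
$\{N_i=n\}$ and $\{N_i=n,\,I=i\}$ are determined by $Z,Y_{i,1},\dots,Y_{i,n}$,
because these data suffice to run the procedure until it requests $Y_{i,n+1}$,
if it ever does.

Let $\{x,y\}=\{0,1\}$ with $D_x<\infty$, let $w>0$, and set
\[
\Lambda=\prod_{j=1}^{N_i}\frac{p_x(Y_{i,j})}{p_y(Y_{i,j})},\qquad
W=\begin{cases}w&\text{if }I=i,\\ 1&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:wald}
\E_x[\log\Lambda]=D_x\,\E_x[N_i],\qquad \E_x[W/\Lambda]\le\E_y[W].
\end{equation}
For the first relation, which is Wald's identity, write
$\log\Lambda=\sum_j\mathbf 1\{N_i\ge j\}\log(p_x/p_y)(Y_{i,j})$. The two
factors in each term are independent, and Fubini's theorem applies because
$D_x$ and $\E_x[N_i]$ are finite. For the second, on $\{N_i=n\}$ the factor
$1/\Lambda$ turns the density $\prod_{j\le n}p_x$ into $\prod_{j\le n}p_y$
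wherever the former is positive. Summing over $n\ge0$ gives the claim.

Now $\log u\le u-1$ at $u=W/\Lambda$ reads $\log\Lambda\ge\log W+1-W/\Lambda$.
Taking expectations and using \eqref{eq:wald},
\[
D_x\,\E_x[N_i]\ \ge\ \P_x(I=i)\log w-(w-1)\,\P_y(I=i).
\]
For $t\ge1$, the choices $(x,w)=(1,t)$ and $(x,w)=(0,1/t)$ give
\begin{equation}\label{eq:lin}
\E_1[N_i]\ge\frac{a_i\log t-(t-1)\,b_i}{D_1},\qquad
\E_0[N_i]\ge\frac{(1-1/t)\,a_i-b_i\log t}{D_0}.
\end{equation}
Each of these is trivially true if its denominator is infinite. Also, the
events $\{N_i=0,\,I=i\}$ and $\{N_i\ge1\}$ cover $\{I=i\}$ and depend only on
$Z$, so
\begin{equation}\label{eq:one}
a_i\ \le\ \P_0(N_i=0,\,I=i)+\P_0(N_i\ge1)\ \le\ b_i+\E_0[N_i].
\end{equation}

\smallskip
\emph{Summing over populations.}
Multiply the bound on $\E_1[N_i]$ by $\pi$ and the two bounds on $\E_0[N_i]$
by $1-\pi$, and sum over $i$. By \eqref{eq:sum} and the hypothesis on $P_e$,
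we have $\pi\sum_ia_i\ge1/(1+\delta)$ and
$(1-\pi)\sum_ib_i\le\delta/(1+\delta)$. Hence
\begin{equation}\label{eq:M}
(1+\delta)\,\E[M_1]\ge\frac{\log t-(t-1)\delta/r}{D_1},\qquad
(1+\delta)\,\E[M_0]\ge
\max\left(r-\delta,\ \frac{(1-1/t)\,r-\delta\log t}{D_0}\right).
\end{equation}
Take $t=1/(2\pi\delta)\ge1$. Since $\pi\le1/2$, we have $t\delta\le r$,
$1/t\le\delta$ and $r-\delta\ge(1-\delta)r$. Therefore
\begin{equation}\label{eq:final}
(1+\delta)\,\E[M_1]\ge\frac{\log t-1}{D_1},\qquad
(1+\delta)\,\E[M_0]\ge
(1-\delta)\,r\max\left(1,\frac1{D_0}\right)-\frac{\delta\log t}{D_0}.
\end{equation}
Adding these and dividing by $1+\delta$ gives \eqref{eq:main}.
\hfill$\square$

\section*{Appendix B}

\emph{Proof of Theorem \ref{thm:ub}:}
Consider the test of population $1$, and write $\E_x$ for expectation given
$X_1=x$. Let $\tau=N_1$, $S_n=\sum_{j\le n}L(Y_{1,j})$, $a=a_1$ and $b=b_1$.
Under either law $L$ is not almost surely zero. A long enough block of steps
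therefore has positive probability of moving $S_n$ by more than
$\log(\gu/\gl)$, so $\tau$ has a geometric tail and a finite mean. Changing
densities as in \eqref{eq:wald},
\begin{equation}\label{eq:ab}
b=\E_1[e^{-S_\tau};\,I=1]\le a/\gu,\qquad
1-a=\E_0[e^{S_\tau};\,I\ne1]\le\gl(1-b).
\end{equation}
Under $P_1$, given the first $n-1$ samples and an upper exit at step $n$, the
mean of $S_n-\log\gu$ is at most $\rho_1$: take $u=\log\gu-S_{n-1}$ in the
definition of $\rho_1$. In the same way, $\rho_0$ bounds the mean overshoot at
a lower exit under $P_0$. Applying Wald's identity and dropping the negative
contribution of the opposite exit,
\[
D_1\E_1[\tau]=\E_1[S_\tau]\le a(\log\gu+\rho_1),\qquad
D_0\E_0[\tau]=\E_0[-S_\tau]\le\log\gl^{-1}+\rho_0 .
\]
The successive tests are independent and identically distributed, and each
ends the search with probability $q=\pi a+(1-\pi)b$. By \eqref{eq:ab},
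$q\ge\pi a\ge\pi(1-\gl)>0$. Summing geometric series,
\begin{equation}\label{eq:renew}
P_e=\frac{(1-\pi)b}{q},\qquad
\E[N]=\frac{\pi\E_1[\tau]+(1-\pi)\E_0[\tau]}{q}.
\end{equation}
The first bound in \eqref{eq:ab} says that $(1-\pi)b\le\delta\pi a$, so
$P_e\le\delta/(1+\delta)$. The lower bounds on $q$ give
\[
\E[N]\le\frac{\log(r/\delta)+\rho_1}{D_1}
+r\,\frac{\log\gl^{-1}+\rho_0}{(1-\gl)D_0},
\]
and the theorem follows because $r\le1/\pi$.
\hfill$\square$

\end{document}
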